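\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\guard}{intersectionwise $\chi$-guarding}
\newcommand{\sguard}{intersectionwise self-$\chi$-guarding}

\title{Short proofs of $\chi$-boundedness theorems\\ for intersections of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of graphs is \emph{\guard} if intersecting its members with the members of a $\chi$-bounded class always produces a $\chi$-bounded class. It is \emph{\sguard} if, for each $t$, the intersections of $t$ of its members form a $\chi$-bounded class. We give simpler proofs of the principal theorems of Chaniotis, Koerts, and Spirkl on these two notions.
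\begin{itemize}
\item \emph{How can self-$\chi$-guarding classes be constructed?} They proved that adding copies of $K_2$ to the finitely many forbidden induced subgraphs of an \guard{} class yields an \sguard{} class. Our main contribution is a one-page proof of the full form of this theorem. It follows a single pair of vertex sets and uses no Ramsey theory.
\item \emph{For which $H$ are the $H$-free graphs $\chi$-guarding?} They proved that $H$ must be $P_2$, $P_3$, or edgeless, and that these all work. We reprove this, together with their necessary conditions for finite sets of forbidden graphs, without the Tardos--Walczak theorem and without Burling graphs.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Notation and terminology}

All graphs are finite and simple, and all classes are closed under isomorphism and induced subgraphs. We write $[t]$ for $\{1,\ldots,t\}$. Let $G$ be a graph. Its chromatic number, clique number, independence number, and complement are $\chi(G)$, $\omega(G)$, $\alpha(G)$, and $G^c$. For a vertex $v$, we write $N_G(v)$ for its set of neighbors, and we put $N_G[v]:=N_G(v)\cup\{v\}$ and $A_G(v):=V(G)\setminus N_G[v]$. The graph $H+rK_2$ is the disjoint union of $H$ and $r$ copies of $K_2$, and $P_n$ is the $n$-vertex path. Given a set $\mathcal H$ of graphs, each with at least one vertex, $G$ is \emph{$\mathcal H$-free} if none of its induced subgraphs is isomorphic to a member of $\mathcal H$.

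The \emph{intersection} $G_1\cap\cdots\cap G_t$ consists of the vertices and edges common to all of $G_1,\ldots,G_t$. The \emph{graph-intersection} $\mathcal A_1\sqcap\cdots\sqcap\mathcal A_t$ of $t$ classes is the class of all graphs $G_1\cap\cdots\cap G_t$ with $G_i\in\mathcal A_i$ for each $i$. This operation is commutative and associative. As our classes are closed under induced subgraphs, we always take $G_1,\ldots,G_t$ to have the same vertex set.

\subsection{\texorpdfstring{Graph-intersection and $\chi$-boundedness}{Graph-intersection and chi-boundedness}}

A class is \emph{$\chi$-bounded} if it has a \emph{$\chi$-bounding function}, that is, a non-decreasing $f$ with $\chi(G)\le f(\omega(G))$ for all its members $G$. Graph-intersection can destroy this property. Intersections of two interval graphs form a $\chi$-bounded class, by a theorem of Asplund and Gr\"unbaum~\cite{AG}, whereas Burling~\cite{Burling} showed that intersections of three do not.

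\emph{When does $\chi$-boundedness survive?} This question goes back to Gy\'arf\'as~\cite[Section~5]{Gyarfas}. It was taken up by Adenwalla, Braunfeld, Sylvester, and Zamaraev~\cite{ABSZ}, and by Chaniotis, Koerts, and Spirkl~\cite{CKS} (see also the thesis~\cite{Chaniotis}). Following~\cite{CKS}, a class $\mathcal A$ is \emph{\guard} if $\mathcal A\sqcap\mathcal B$ is $\chi$-bounded whenever $\mathcal B$ is. It is \emph{\sguard} if the graph-intersection of any finite number of copies of $\mathcal A$ is $\chi$-bounded. Taking $\mathcal B$ to be the class of complete graphs gives the following:

\begin{observation}[\cite{CKS}]\label{obs:bounded}
Every \guard{} class is $\chi$-bounded.
\end{observation}

The paper~\cite{CKS} has a principal theorem for each of the two notions: a construction of \sguard{} classes (Theorem~\ref{thm:main} below), and a characterization of the \guard{} classes with one forbidden induced subgraph (Theorem~\ref{thm:char} below). The former has the most intricate proof in that paper, and we know of no other proof of it. We prove both theorems at full strength, assuming no result of~\cite{CKS}.

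\subsection{Organization of this paper}

Section~\ref{sec:self} contains our proof of Theorem~\ref{thm:main}; it uses no outside result and can be read on its own. In Section~\ref{sec:not} we derive the necessary conditions of~\cite{CKS} from two short constructions and Erd\H{o}s's theorem on girth and chromatic number. In Section~\ref{sec:char} we combine these conditions with Ramsey's theorem to obtain Theorem~\ref{thm:char}.

\section{\texorpdfstring{Adding copies of $K_2$ to the forbidden induced subgraphs}{Adding copies of K2 to the forbidden induced subgraphs}}
\label{sec:self}

Our goal in this section is the following theorem:

\begin{theorem}[Chaniotis, Koerts, and Spirkl {\cite[Section~6.2]{CKS}}]\label{thm:main}
Let $k,t\ge1$, and suppose that the $\{H_1,\ldots,H_k\}$-free graphs form an \guard{} class. For $i\in[t]$ and $j\in[k]$, let $r^i_j\ge0$ be an integer, and let $\mathcal F_i$ be the class of $\{H_j+r^i_jK_2:j\in[k]\}$-free graphs. Then $\mathcal F_1\sqcap\cdots\sqcap\mathcal F_t$ is $\chi$-bounded. In particular, each $\mathcal F_i$ is \sguard.
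\end{theorem}

We first describe the idea and its relation to earlier work. Let $G=G_1\cap\cdots\cap G_t$ with $G_i\in\mathcal F_i$. As in~\cite{CKS}, induction bounds the chromatic number of each neighborhood in $G$, and of the set of common non-neighbors in $G_i$ of the ends of each edge of $G_i$. The use of the latter sets goes back to Wagon~\cite{Wagon}. The difficulty is to deduce a bound on $\chi(G)$.

The proof in~\cite{CKS}, which draws on a technique of Chudnovsky, Scott, Seymour, and Spirkl~\cite{CSSS}, does this by shrinking pairs of vertex sets until they are dense in some $G_i$. There an edge in one set is used to make two \emph{other} sets dense to each other. One therefore needs $t+2$ disjoint sets in which all pairs are dense for the same indices, and these are extracted from a much larger unshrinkable family by Ramsey's theorem with $2^t$ colors.

We keep the notion of density from~\cite{CKS}, but require it in one direction only, from a set $X$ to a set $Y$. The new point is that a suitable vertex $v$ of $X$ itself then does the shrinking: we keep its $G_i$-neighbors in $X$ and its $G_i$-non-neighbors in $Y$. The new pair lies inside the old one, so it gains an index and loses none. Thus one pair of sets is enough.

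When $G=G_1\cap\cdots\cap G_t$ is given, we abbreviate $N_{G_i}(v)$ and $A_{G_i}(v)$ to $N_i(v)$ and $A_i(v)$. For a vertex set $X$ we write $\chi(X)$ for $\chi(G[X])$; this is always measured in $G$, and $\chi(X\cup Y)\le\chi(X)+\chi(Y)$.

\begin{lemma}\label{lem:key}
Let $t$ and $c$ be positive integers, let $G_1,\ldots,G_t$ be graphs with vertex set $V$, and let $G=G_1\cap\cdots\cap G_t$. Suppose that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\chi(N_G[v])\le c$ for every $v\in V$; and
\item $\chi(A_i(u)\cap A_i(v))\le c$ for every $i\in[t]$ and every $uv\in E(G_i)$.
\end{enumerate}
Then $\chi(G)\le(3t)^{t+1}c$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Assume that $\chi(G)>(3t)^{t+1}c$. For $X,Y\subseteq V$, not necessarily disjoint, say that $X$ is \emph{$i$-dense to} $Y$ if $\chi(Y\cap A_i(x))\le c$ for all $x\in X$. Call $I\subseteq[t]$ \emph{good} if there are $X,Y\subseteq V$ with
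\[
\chi(X),\ \chi(Y)>(3t)^{t+1-|I|}c
\]
such that $X$ is $i$-dense to $Y$ for all $i\in I$. The empty set is good, with $X=Y=V$. Choose a maximal good set $I$, with witnesses $X$ and $Y$, and put $m:=(3t)^{t-|I|}c$. Then $m\ge c$ and $\chi(X),\chi(Y)>3tm$.

For each $x\in X$, the $t+1$ sets $N_G[x],A_1(x),\ldots,A_t(x)$ cover $V$. Since $\chi(Y)>(t+1)m$, it follows from (a) that $x$ belongs to one of the sets
\[
X_i:=\{x\in X:\chi(Y\cap A_i(x))>m\},\qquad i\in[t].
\]
Hence $\chi(X_i)>3m$ for some $i$. We have $i\notin I$, because $X_i\ne\emptyset$ and $m\ge c$.

Take an edge $uv$ of $G[X_i]$; it is also an edge of $G_i$. The three sets $N_i(u)$, $N_i(v)$, and $A_i(u)\cap A_i(v)$ cover $V$. So by (b), after exchanging $u$ and $v$ if necessary, $\chi(X_i\cap N_i(v))>m$. Put
\[
X':=X_i\cap N_i(v)\qquad\text{and}\qquad Y':=Y\cap A_i(v).
\]
Then $\chi(X')>m$, and $\chi(Y')>m$ because $v\in X_i$. For every $x\in X'$ we have $xv\in E(G_i)$ and $Y'\cap A_i(x)\subseteq A_i(v)\cap A_i(x)$, so (b) shows that $X'$ is $i$-dense to $Y'$. Since $X'\subseteq X$ and $Y'\subseteq Y$, it is also $j$-dense to $Y'$ for all $j\in I$. Thus $I\cup\{i\}$ is good, contrary to the maximality of $I$.
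\end{proof}

It remains to supply (a) and (b) by induction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r\ge0$, let $\mathcal A_r$ be the class of $\{H_j+rK_2:j\in[k]\}$-free graphs. Then $\mathcal F_i\subseteq\mathcal A_r$ whenever $r\ge\max_j r^i_j$. So both assertions follow once we show that
\[
\mathcal C:=\mathcal A_{r_1}\sqcap\cdots\sqcap\mathcal A_{r_t}
\]
is $\chi$-bounded for all $t\ge1$ and all $r_1,\ldots,r_t\ge0$. We use induction on $t+r_1+\cdots+r_t$.

Suppose first that some $r_i$ is $0$, and recall that $\mathcal A_0$ is \guard. If $t=1$, we are done by Observation~\ref{obs:bounded}. If $t>1$, the graph-intersection of the other $t-1$ classes is $\chi$-bounded by induction, and hence so is $\mathcal C$.

Now suppose that all $r_i$ are positive. Let $\mathcal C_i$ be defined like $\mathcal C$, with $r_i-1$ in place of $r_i$. By induction, $\mathcal C_1,\ldots,\mathcal C_t$ have a common $\chi$-bounding function $g$. Define a non-decreasing function $f$ by
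\[
f(0):=0\qquad\text{and}\qquad f(w):=(3t)^{t+1}\bigl(f(w-1)+g(w)+1\bigr).
\]
We show by induction on $w$ that $\chi(G)\le f(w)$ for all $G\in\mathcal C$ with $\omega(G)\le w$. This is clear for $w=0$. Let $w\ge1$, and write $G=G_1\cap\cdots\cap G_t$ with $G_i\in\mathcal A_{r_i}$.

For each vertex $v$, the graph $G[N_G(v)]\in\mathcal C$ has clique number at most $w-1$, so $\chi(N_G[v])\le f(w-1)+1$. Next let $uv\in E(G_i)$ and $Z:=A_i(u)\cap A_i(v)$. An induced $H_j+(r_i-1)K_2$ in $G_i[Z]$ would form, together with $uv$, an induced $H_j+r_iK_2$ in $G_i$. Hence $G_i[Z]\in\mathcal A_{r_i-1}$, so $G[Z]\in\mathcal C_i$ and $\chi(Z)\le g(w)$. Lemma~\ref{lem:key}, with $c=f(w-1)+g(w)+1$, now gives $\chi(G)\le f(w)$. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{\texorpdfstring{Obstructions to being \guard}{Obstructions to being intersectionwise chi-guarding}}
\label{sec:not}

The \emph{line graph} $L(F)$ has vertex set $E(F)$, with two edges adjacent when they share an end. A graph is \emph{complete multipartite} if its vertices can be split into \emph{parts} so that two vertices are adjacent exactly when they lie in different parts. Following Golumbic~\cite{Golumbic}, a graph $G$ is \emph{trivially perfect} if $G[X]$ has exactly $\alpha(G[X])$ maximal cliques for every nonempty $X\subseteq V(G)$. In this section we prove:

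\begin{theorem}[Chaniotis, Koerts, and Spirkl {\cite[Section~4.3]{CKS}}]\label{thm:necessary}
If $\mathcal H$ is finite and the $\mathcal H$-free graphs form an \guard{} class, then $\mathcal H$ includes a forest, a line graph of a forest, a complete multipartite graph, and a trivially perfect graph (not necessarily distinct).
\end{theorem}

We rely on one classical result:

\begin{theorem}[Erd\H{o}s \cite{Erdos}]\label{thm:erdos}
For all positive integers $g$ and $n$, some graph has girth at least $g$ and chromatic number greater than $n$.
\end{theorem}

\subsection{Line graphs and complete multipartite graphs}

Let $\mathcal M$ be the class of complete multipartite graphs, and let $\mathcal L_g$ be the class of line graphs of graphs of girth at least $g$. In~\cite{CKS}, line digraphs are used to show that $\mathcal L_g\sqcap\mathcal M$ is not $\chi$-bounded. This requires a theorem of Tardos and Walczak on subgraphs of shift graphs with large girth and chromatic number. We also use line digraphs, but we allow a second factor $\mathcal M$. The weaker statement suffices, and any graph from Theorem~\ref{thm:erdos} will then serve.

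\begin{lemma}\label{lem:line}
Neither $\mathcal M$ nor $\mathcal L_g$, for any $g\ge3$, is \guard.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
Let $F$ have girth at least $g$ and $\chi(F)>2^n$. Order $V(F)$, and call the smaller end of each edge its \emph{tail} and the larger end its \emph{head}. Let $M_1,M_2\in\mathcal M$ have vertex set $E(F)$, with parts given by tails and by heads, respectively. In $D:=L(F)\cap M_1\cap M_2$, two edges of $F$ are adjacent exactly when the head of one is the tail of the other.

The graph $D$ is triangle-free: three pairwise adjacent edges would have tails $a_1<a_2<a_3$, and the head of the first would equal both $a_2$ and $a_3$. Also $\chi(D)>n$, by the argument of Harner and Entringer~\cite{HE}. Indeed, given a proper $n$-coloring of $D$, label each vertex of $F$ with the set of colors of the edges of which it is the head. The color of an edge lies in the label of its head but not in that of its tail, so the labels form a proper $2^n$-coloring of $F$, which is impossible. As $n$ is arbitrary, $\mathcal L_g\sqcap\mathcal M\sqcap\mathcal M$ is not $\chi$-bounded.

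Greedy coloring shows that line graphs satisfy $\chi\le2\omega$, since the neighborhood of each vertex is a union of two cliques. If $\mathcal M$ were \guard, applying this property twice would make $\mathcal L_g\sqcap\mathcal M\sqcap\mathcal M$ $\chi$-bounded. So $\mathcal M$ is not \guard.

The class $\mathcal M\sqcap\mathcal M$ is $\chi$-bounded as well (see also~\cite{ABSZ}). Indeed, if $M,M'\in\mathcal M$ and $K$ is a maximal clique of $M\cap M'$, then the $2|K|$ parts of $M$ and $M'$ that meet $K$ are independent in $M\cap M'$ and cover its vertices. So $\mathcal L_g$ is not \guard{} either.
\end{proof}

\subsection{Trivially perfect graphs}

The next lemma is deduced in~\cite{CKS} from a representation of Burling graphs by trivially perfect and strongly chordal graphs. We bypass that representation and use the triangle-free graphs of Tutte~\cite{Descartes}. The idea of arranging a graph on a rooted tree so that every branch is easy to color is familiar from the on-line coloring constructions of Krawczyk and Walczak~\cite{KW}.

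\begin{lemma}\label{lem:tp}
The trivially perfect graphs do not form an \guard{} class.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tp}]
We build graphs $T_n$ and spanning subgraphs $D_n$ of $T_n$, starting from $D_1=T_1=K_1$. Suppose that $T_n$ has $p$ vertices. Take a set $S$ of $np$ new vertices and, for each $p$-element set $P\subseteq S$, a separate copy of the pair $(D_n,T_n)$. Form $D_{n+1}$ from $S$ and the copies of $D_n$ by adding a perfect matching between each $P$ and its copy. Form $T_{n+1}$ from $S$ and the copies of $T_n$ by joining each vertex of $S$ to all other vertices. Three properties follow by induction.
\begin{enumerate}[label=(\roman*)]
\item \emph{$T_n$ is trivially perfect.} By the definition, this property is preserved by disjoint unions and by adding a vertex adjacent to all others.
\item \emph{Every clique of $T_n$ induces a forest in $D_n$.} A clique of $T_{n+1}$ consists of a clique of one copy of $T_n$ and some vertices of $S$. In $D_{n+1}$, each of the latter has at most one neighbor in this set.
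\item \emph{$\chi(D_n)\ge n$.} In a proper $n$-coloring of $D_{n+1}$ some $P$ would be monochromatic, leaving only $n-1$ colors for its copy of $D_n$.
\end{enumerate}
By (ii), $D_n$ is triangle-free. Let $B_n:=D_n\cup T_n^c$, so that $D_n=T_n\cap B_n$. By (i), every nonempty vertex set $X$ is covered by $\alpha(T_n[X])\le\omega(B_n[X])$ cliques of $T_n$. On each of these cliques $B_n$ agrees with $D_n$, and so is $2$-colorable by (ii). Hence $\chi(B_n[X])\le2\omega(B_n[X])$, and the induced subgraphs of the graphs $B_n$ form a $\chi$-bounded class. Its graph-intersection with the trivially perfect graphs contains every $D_n$, and so is not $\chi$-bounded by (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Let $\mathcal A$ be the class of $\mathcal H$-free graphs, and let $g\ge4$ exceed the number of vertices of every member of $\mathcal H$. Consider four classes: the graphs of girth at least $g$, $\mathcal L_g$, $\mathcal M$, and the trivially perfect graphs. None is \guard, by Theorem~\ref{thm:erdos} with Observation~\ref{obs:bounded}, and by Lemmas~\ref{lem:line} and~\ref{lem:tp}. So none is a subclass of $\mathcal A$, and as each is closed under induced subgraphs, each contains a member of $\mathcal H$. Finally, a graph of girth at least $g$ with fewer than $g$ vertices, or fewer than $g$ edges, is a forest. Thus the members in the first two classes are a forest and a line graph of a forest, respectively.
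\end{proof}

\section{\texorpdfstring{Intersectionwise $\chi$-guarding classes with one forbidden induced subgraph}{Intersectionwise chi-guarding classes with one forbidden induced subgraph}}
\label{sec:char}

We finish with the characterization:

\begin{theorem}[Chaniotis, Koerts, and Spirkl {\cite[Theorem~5.1]{CKS}}]\label{thm:char}
The $H$-free graphs form an \guard{} class if and only if $H$ is $P_2$, $P_3$, or an edgeless graph $rK_1$ with $r\ge1$.
\end{theorem}

The simplification here lies in the forward direction, through Section~\ref{sec:not}. For the backward direction we include the argument of~\cite{CKS}. It uses Ramsey's theorem~\cite{Ramsey}: for all $s,r\ge1$ there is a least integer $R(s,r)$ such that every graph with at least $R(s,r)$ vertices has a clique of size $s$ or an independent set of size $r$.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Suppose that the class is \guard. By Theorem~\ref{thm:necessary}, $H$ is a complete multipartite forest, so it is edgeless or a star. It is also a line graph. Neighborhoods in line graphs are unions of two cliques, so if $H$ is a star, then it is $P_2$ or $P_3$.

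Conversely, let $H$ be one of the listed graphs, and put $r:=2$ if $H$ is $P_2$ or $P_3$. Then every component of an $H$-free graph has independence number less than $r$, since the components of a $P_3$-free graph are complete. Let $G$ be $H$-free, let $B$ belong to a class with $\chi$-bounding function $f$, and put $w:=\omega(G\cap B)$. Let $C$ be the vertex set of a component of $G$. If $K$ is a clique of $B[C]$, then $G[K]=(G\cap B)[K]$ has no clique of size $w+1$ and no independent set of size $r$, so $|K|<R(w+1,r)$. Hence $\chi(B[C])\le f(R(w+1,r))$. Every edge of $G\cap B$ lies in $B[C]$ for some such $C$, and therefore $\chi(G\cap B)\le f(R(w+1,r))$. This proves Theorem~\ref{thm:char}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABSZ} S.~Adenwalla, S.~Braunfeld, J.~Sylvester, and V.~Zamaraev. Boolean combinations of graphs. arXiv:2412.19551.

\bibitem{AG} E.~Asplund and B.~Gr\"unbaum. On a coloring problem. \emph{Math. Scand.} 8 (1960), 181--188.

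\bibitem{Burling} J.~P.~Burling. PhD thesis, University of Colorado, 1965.

\bibitem{Chaniotis} A.~Chaniotis. \emph{Preserving and Generalizing $\chi$-boundedness}. PhD thesis, University of Waterloo, 2025.

\bibitem{CKS} A.~Chaniotis, H.~Koerts, and S.~Spirkl. Intersections of graphs and $\chi$-boundedness. arXiv:2504.00153, 2025.

\bibitem{CSSS} M.~Chudnovsky, A.~Scott, P.~Seymour, and S.~Spirkl. Pure pairs. I. Trees and linear anticomplete pairs. \emph{Adv. Math.} 375 (2020), 107396.

\bibitem{Descartes} B.~Descartes. Solution to advanced problem no.~4526. \emph{Amer. Math. Monthly} 61 (1954), 352.

\bibitem{Erdos} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{Golumbic} M.~C.~Golumbic. Trivially perfect graphs. \emph{Discrete Math.} 24 (1978), 105--107.

\bibitem{Gyarfas} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.} 19 (1987), 413--441.

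\bibitem{HE} C.~C.~Harner and R.~C.~Entringer. Arc colorings of digraphs. \emph{J. Combin. Theory Ser. B} 13 (1972), 219--225.

\bibitem{KW} T.~Krawczyk and B.~Walczak. On-line approach to off-line coloring problems on graphs with geometric representations. \emph{Combinatorica} 37 (2017), 1139--1179.

\bibitem{Ramsey} F.~P.~Ramsey. On a problem of formal logic. \emph{Proc. London Math. Soc. (2)} 30 (1930), 264--286.

\bibitem{Wagon} S.~Wagon. A bound on the chromatic number of graphs without certain induced subgraphs. \emph{J. Combin. Theory Ser. B} 29 (1980), 345--346.

\end{thebibliography}

\end{document}
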